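\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}[theorem]{Assertion}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Metastability of the self-attention dynamics]{Metastability of
the self-attention dynamics: the staircase profile and the hierarchy
of merging times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ tokens on the sphere $\bb S^{d-1}$ driven by the
self-attention dynamics, normalized or not, at inverse temperature
$\beta$. Geshkovski, Koubbi, Polyanskiy and Rigollet asked whether the
energy converges to a staircase as $\beta\uparrow\infty$, after a
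change of time. We prove that it does, in every dimension, for an open
set of initial configurations of full measure, and along subsequences
for all the others. In the first case the flow carries out an explicit
hierarchical clustering algorithm, and we compute the length of each
of the $n-1$ plateaus up to a factor $1+O(\beta^{-1/2})$. We also give
a non-asymptotic statement. If $\beta\ge 108\, n^2\log(n/\varepsilon)$,
then every trajectory, outside a set of times of length at most
$(n/\varepsilon)^{25}$, is clustered with precision $\varepsilon$
along a chain of coarser and coarser partitions. For tokens in a
hemisphere we bound the number of exponentially long plateaus
uniformly in $n$.
\end{abstract}

\keywords{Metastability, self-attention, gradient flows, hierarchical
clustering}

\maketitle

\section{Introduction}

The self-attention dynamics is studied for two reasons. It is an
idealized description of the way tokens move through the layers of a
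Transformer \cite{sabp, glpr}. It is also the spherical version of the
blurring mean-shift method of clustering, see \cite{r}. In both
readings the interesting part of the evolution is transient. Almost
every trajectory ends in a single point \cite{mtg, crmb, glpr, pry},
but at low temperature the tokens first gather in several clusters,
which survive for a very long time.

Geshkovski, Koubbi, Polyanskiy and Rigollet \cite{gkpr} proved that
well separated groups of tokens contract and then stay apart during a
time exponential in the inverse temperature $\beta$. They asked what
happens afterwards. One expects the clusters to merge one after the
other, so that the energy, in a suitable clock, converges to a
piecewise constant function. This is the \emph{staircase problem}
\cite[Problem 2]{gkpr}.

The answer given in \cite[Section 6]{gkpr} concerns well-prepared
configurations on the circle, and a modified unnormalized dynamics in
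which nearby tokens are glued together by decree. The authors point
out the obstacle which led to this modification: it is not clear that
two tokens which have come close remain so. Bruno, Pasqualotto and
Agazzi \cite[Section 3.4]{bpa} showed, in any dimension, that the two
closest clusters approach each other along a geodesic while the others
stay at rest. Their result stops before the first collision. The time
of the first merger is estimated in \cite[Appendix H]{ikih} for a
variant of the model. In \cite{pin} it is computed for two clusters
and examined numerically for more.

In this article we follow the unmodified dynamics through all its
collisions. For an arbitrary initial configuration we prove the
following.

\begin{itemize}
\item The tokens are organized in tight, well separated clusters at
all times, except for a set of times whose length does not depend on
$\beta$ or on the dimension.

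\item Outside this set, the partition into clusters can only become
coarser. Hence the energy has at most $n$ plateaus.
\end{itemize}

For almost every initial configuration we identify the staircase.

\begin{itemize}
\item The partitions are those produced by a recursive algorithm which
replaces the two closest clusters by a weighted barycenter. The weights
are the masses in the unnormalized model, and the \emph{squares} of
the masses in the normalized one.

\item The length of each plateau is asymptotic to
$C\beta^{-1}\exp\{\Delta\beta + b\sqrt\beta\}$, with explicit $C$,
$\Delta$ and $b$. The term $b\sqrt\beta$ is created by the
normalization.
\end{itemize}

On the remaining null set, where the algorithm meets a tie or a
degenerate pair, we obtain the staircase only along subsequences and we
do not determine the order of the mergers. If the tokens lie in a
hemisphere, we still find the lifetime of a clustered state up to a
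constant factor, ties included, and we bound the number of plateaus
independently of the number of tokens.

The usual analysis of slow gradient flows \cite{cp, or} works near a
manifold of almost stationary states, and collisions have to be treated
separately, as was done in \cite{ch} for the Allen--Cahn equation.
Here we do not need to describe a collision in order to get past it.
We bound the total duration of all collisions by the energy they
dissipate, an idea used for the Hegselmann--Krause model in
\cite{bbcn, m}. We then observe that the \emph{logarithm} of the
distance between two nearby tokens increases at a bounded rate during
collisions, and decreases at a fixed rate at all other times. Together
these two facts prevent clusters from splitting.

Section \ref{sec2} contains the statements. The two estimates just
mentioned are derived in Sections \ref{sec3} and \ref{sec4}, and the
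theorems are proved in the last three sections.

\section{Notation and main results}
\label{sec2}

Throughout, $d\ge2$, $n\ge2$, $\beta\ge1$ and $[n]=\{1,\dots,n\}$. For
$x$, $y\in\bb S^{d-1}$, let $P_xy=y-\<x,y\>x$ and
\[
a(x,y)\;=\;e^{\beta(\<x,y\>-1)}\;=\;e^{-\beta|x-y|^2/2}\;.
\]
Given a configuration $(x_1,\dots,x_n)\in(\bb S^{d-1})^n$, set
\[
Z(x)\;=\;\frac1n\sum_{k=1}^n a(x,x_k)\;,\qquad
F(x)\;=\;\frac1n\sum_{k=1}^n a(x,x_k)\,P_xx_k\;.
\]
The dynamics is
\begin{equation}
\label{dyn}
\dot x_i\;=\;\frac{F(x_i)}{N(x_i)}\;,\qquad i\in[n]\;,
\end{equation}
where $N=Z$ in the self-attention model (SA), and $N=1$ in the
unnormalized model (USA). All statements apply to both models. Note
that $Z\le N\le1$ and $N(x_i)\ge1/n$.

Denote by $\theta_{ij}\in[0,\pi]$ the geodesic distance between $x_i$
and $x_j$, and let
\[
r_{ij}\;=\;|x_i-x_j|\;,\qquad \rho_{ij}\;=\;\sqrt\beta\,r_{ij}\;,\qquad
a_{ij}\;=\;a(x_i,x_j)\;=\;e^{-\rho_{ij}^2/2}\;.
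\]
Diameters refer to the Euclidean distance. The energy is
\[
E\;=\;\frac1{n^2}\sum_{i,j=1}^n a_{ij}\;\in\;[0,1]\;.
\]
This is $2\beta$ times the energy of \cite{gkpr}, so that its maximum
is $1$. It does not decrease along \eqref{dyn}.

For partitions $\mc P$, $\mc P'$ of a subset of $[n]$, write
$\mc P\prec\mc P'$ if $\mc P'$ is strictly coarser than $\mc P$, and
let
\[
e(\mc P)\;=\;\frac1{n^2}\sum_{J\in\mc P}|J|^2\;.
\]
Fix $0<\varepsilon\le1/4$. A configuration is
\emph{$\varepsilon$-clustered along} a partition $\mc P$ of $[n]$ if
$a_{ij}\ge1-\varepsilon$ whenever $i$ and $j$ are in the same block,
and $a_{ij}\le\varepsilon$ otherwise. In this case
$|E-e(\mc P)|\le\varepsilon$. If $a_{ij}$ and $a_{jk}$ are at least
$1-\varepsilon$, then $a_{ik}\ge(1-\varepsilon)^4>\varepsilon$.
Therefore a configuration is $\varepsilon$-clustered, along a unique
partition, if and only if no $a_{ij}$ belongs to
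$(\varepsilon,1-\varepsilon)$.

\subsection{Arbitrary initial configurations}

For two intervals, $I<I'$ means that $I$ lies to the left of $I'$.

\begin{theorem}
\label{t1}
Let $0<\varepsilon\le1/8$ and $\beta\ge108\,n^2\log(n/\varepsilon)$.
For every initial configuration there exist $k\le n-1$, partitions
$\mc P_0\prec\dots\prec\mc P_k$ of $[n]$, and intervals
$I_0<\dots<I_k$ such that
\begin{itemize}
\item[(a)] the set $\bb R_+\setminus\bigcup_\ell I_\ell$ has Lebesgue
measure at most $(n/\varepsilon)^{25}$;
\item[(b)] at every time $t\in I_\ell$ the configuration is
$\varepsilon$-clustered along $\mc P_\ell$. In particular,
$|E(t)-e(\mc P_\ell)|\le\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\varepsilon\le1/n$ the condition on $\beta$ is optimal up to the
value of the constant. The regular $n$-gon on a great circle is
stationary. If $1\le\beta<n^2\log(1/\varepsilon)/(2\pi^2)$, its
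consecutive vertices satisfy $a_{ij}>\varepsilon$, while some pair
satisfies $a_{ij}\le e^{-1}$. It is thus never
$\varepsilon$-clustered. The exponent $25$ has not been optimized.
\end{remark}

\begin{corollary}
\label{c1}
Fix $d$ and $n$. Consider a sequence $\beta\uparrow\infty$ and any
initial configurations, which may depend on $\beta$. Along a
subsequence, there are partitions $\mc P_0\prec\dots\prec\mc P_k$ and
increasing homeomorphisms $\tau_\beta$ of $\bb R_+$ such that
\[
E(\tau_\beta(s))\;\longrightarrow\;e(\mc P_{\min\{\lfloor s\rfloor,k\}})
\]
uniformly outside every neighborhood of $\{0,\dots,k\}$. No long
plateau is skipped: outside a set of times of measure
$(n\log\beta)^{25}$, $E(t)$ is within $1/\log\beta$ of one of the
values $e(\mc P_\ell)$.
\end{corollary}

\subsection{The recursive algorithm and the merging times}
\label{ss2}

We first attach some constants to a pair of masses $m$, $m'\ge1$. For
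$a\in[0,1]$ let
\begin{equation}
\label{uu}
\big(u(a),\,\hat u(a)\big)\;=\;
\begin{cases}
\Big(\dfrac{m'}{m+m'a}\,,\,\dfrac{m}{m'+ma}\Big) & \text{for (SA)}\;,\\[8pt]
\big(m'/n\,,\,m/n\big) & \text{for (USA)}\;,
\end{cases}
\end{equation}
let $f=u/(u+\hat u)$, and set
\[
R\;=\;u(0)+\hat u(0)\;,\qquad \lambda\;=\;f(0)\;,\qquad
\sigma\;=\;\int_0^\infty\big\{f(e^{-\rho^2/2})-f(0)\big\}\,d\rho\;.
\]
For (USA), $R=(m+m')/n$, $\lambda=m'/(m+m')$ and $\sigma=0$. For (SA),
with $q=m^2+m'^2$,
\[
R\;=\;\frac{q}{mm'}\;,\qquad\lambda\;=\;\frac{m'^2}{q}\;,\qquad
\sigma\;=\;\frac{mm'(m^2-m'^2)}{q}
\int_0^\infty\frac{d\rho}{q\,e^{\rho^2/2}+2mm'}\;.
\]

\smallskip\noindent\emph{The algorithm.} Start from the partition
$\mc P_0$ into singletons, with centers $y_{\{i\}}=x_i(0)$. At step
$\ell=1,\dots,n-1$, suppose that the smallest geodesic distance
$\vartheta_\ell$ between the centers of two blocks of $\mc P_{\ell-1}$
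belongs to $(0,\pi)$ and is attained by exactly one pair $\{A,B\}$.
Let $m_\ell=|A|$ and $m'_\ell=|B|$, and denote by $R_\ell$,
$\lambda_\ell$, $\sigma_\ell$ the constants attached to these masses.
The partition $\mc P_\ell$ is obtained by merging $A$ and $B$. The
center $y_{A\cup B}$ is the point of the shortest arc from $y_A$ to
$y_B$ at distance $\lambda_\ell\vartheta_\ell$ from $y_A$. The other
centers do not move. For (USA) this is a spherical form of the
centroid method of hierarchical clustering \cite{lw}.

The initial configuration is called \emph{regular} if the supposition
holds at all $n-1$ steps.

\smallskip\noindent\emph{The corrections.} For a regular configuration
and a real number $z$ close to $0$, perform the same mergers, but place
each new center at distance
$\lambda_\ell\vartheta_\ell(z)+\sigma_\ell z$ from $y_A(z)$, where
$\vartheta_\ell(z)$ is the distance between $y_A(z)$ and $y_B(z)$. The
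functions $y_J(z)$ and $\vartheta_\ell(z)$ are smooth near $0$. Define
$\Delta_\ell$, $b_\ell$, $b'_\ell$ by
\begin{equation}
\label{taylor}
1-\cos\vartheta_\ell(z)\;=\;\Delta_\ell+b_\ell\,z+b'_\ell\,z^2+O(z^3)\;.
\end{equation}
For (USA), $b_\ell=b'_\ell=0$.

\smallskip\noindent\emph{The times.} Let $T_0=0$, and let $T_\ell$ be
the first time at which $E$ reaches
$\{e(\mc P_{\ell-1})+e(\mc P_\ell)\}/2$. Denote by $\tau_\beta$ the
inverse of the homeomorphism
\[
s_\beta(t)\;=\;e^{-3\beta}\,t\;+\;\sum_{i=1}^n\int_0^t|\dot x_i(t')|\,dt'
\]
of $\bb R_+$. Up to a negligible term, this clock measures the
distance traveled by the tokens. Finally, let $S_0=0$, $S_n=\infty$ and
\[
S_\ell\;=\;S_{\ell-1}+\big\{m_\ell\lambda_\ell+m'_\ell(1-\lambda_\ell)\big\}\,
\vartheta_\ell\;,\qquad1\le\ell<n\;.
\]

\begin{theorem}
\label{t2}
Fix $d$ and $n$. The regular configurations form an open set of full
measure. For a regular initial configuration, as $\beta\uparrow\infty$:
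\begin{itemize}
\item[(a)] $E(\tau_\beta(s))$ converges to the function equal to
$e(\mc P_\ell)$ on $[S_\ell,S_{\ell+1})$, $0\le\ell<n$, uniformly
outside every neighborhood of $\{S_1,\dots,S_{n-1}\}$.
\item[(b)] $x_i(T_\ell)=y_J+O(\beta^{-1/2})$ for
$i\in J\in\mc P_\ell$. As $t\uparrow\infty$, all tokens converge to
one point, at distance $O(\beta^{-1/2})$ from $y_{[n]}$.
\item[(c)] For $1\le\ell<n$,
\[
T_\ell-T_{\ell-1}\;=\;\big\{1+O(\beta^{-1/2})\big\}\,
\frac{\exp\{\Delta_\ell\,\beta+b_\ell\sqrt\beta+b'_\ell\}}
{R_\ell\,\beta\,\sin^2\vartheta_\ell}\;\cdot
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (c), $\beta^{-1}\log T_\ell\to\max_{j\le\ell}\Delta_j$. In
particular, the time needed to form a single cluster has exponential
rate $\max_j\Delta_j$. The sequence $\Delta_\ell$ need not increase:
for a small, almost equilateral triangle on $\bb S^2$,
$\vartheta_2<\vartheta_1$. In the clock $t=e^{\beta s}$ the two mergers
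then appear as one jump, whereas the clock $\tau_\beta$ separates them.
\end{remark}

\begin{remark}
The term $b_\ell\sqrt\beta$ does occur. Take (SA) on the circle, with
four tokens at the angles $0$, $0.1$, $0.3$ and $1$. The second step
merges $A=\{1,2\}$ with $B=\{3\}$, so that $\sigma_2>0$,
$\vartheta_3(z)=0.9-\sigma_2z$ and $b_3=-\sigma_2\sin(0.9)<0$.
\end{remark}

\subsection{Tokens in a hemisphere}

For $0<\kappa<1$, a \emph{$\kappa$-cap} is a set
$\{x:\<x,w\>\ge\kappa\}$, where $w\in\bb S^{d-1}$. The next result
gives the lifetime of a clustered state with no assumption of
regularity.

\begin{theorem}
\label{t3}
There exist $\alpha_0$, $C_0>0$, depending only on $n$ and $\kappa$,
with the following property. Suppose that the initial configuration
lies in a $\kappa$-cap and is $\alpha$-clustered along a partition
$\mc P\ne\{[n]\}$, where $\alpha\le\alpha_0$ is the largest value of
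$a_{ij}(0)$ for $i$, $j$ in different blocks. Let $T$ be the first
time at which $E$ reaches $e(\mc P)+n^{-2}$. Then
\[
C_0^{-1}\;\le\;T\,\alpha\log(1/\alpha)\;\le\;C_0\;.
\]
\end{theorem}

In the last theorem no relation between $n$ and $\beta$ is imposed.
Let $K=K(d,s)$ be the least number of cells in a partition of
$\bb S^{d-1}$ into sets of diameter at most $\sqrt s/2$. It is of
order $s^{-(d-1)/2}$ as $s\downarrow0$.

\begin{theorem}
\label{t4}
Fix $d$, $\kappa$ and $s>0$, and let $\varepsilon=e^{-s\beta/20}$.
There exists $\beta_0=\beta_0(d,\kappa,s)$ such that the following
holds for all $\beta\ge\beta_0$, all $n$, and all initial
configurations in a $\kappa$-cap. There are a set $G\subset[n]$ with
$|G|\ge(1-\varepsilon)n$, partitions $\mc P_0\prec\dots\prec\mc P_k$
of $G$ with at most $K$ blocks, and intervals $I_0<\dots<I_k$ such
that
\begin{itemize}
\item[(a)] the set $\bb R_+\setminus\bigcup_\ell I_\ell$ has measure
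at most $e^{s\beta}$;
\item[(b)] for $t\in I_\ell$, the blocks of $\mc P_\ell$ have diameter
at most $\varepsilon$, and $|E(t)-e(\mc P_\ell)|\le\varepsilon$.
\end{itemize}
\end{theorem}

Thus, on time-scales longer than $e^{s\beta}$, the energy is a
staircase with at most $K$ levels, however large $n$ is.

\section{Dissipation of the energy}
\label{sec3}

We show in this section that the energy increases at a definite rate
as long as the configuration is not clustered. Let
$\Phi=n^{-1}\sum_i|F(x_i)|$. Since $N\le1$, by Schwarz inequality,
\begin{equation}
\label{diss}
\dot E\;=\;\frac{2\beta}n\sum_{i=1}^n\frac{|F(x_i)|^2}{N(x_i)}
\;\ge\;2\beta\,\Phi^2\;.
\end{equation}
Since $|P_{x_i}x_j|\le r_{ij}$, $N(x_i)\ge1/n$ and
$\rho e^{-\rho^2/2}\le1$,
\begin{equation}
\label{speed}
\sqrt\beta\,|\dot x_i|\;\le\;\sum_{j=1}^n\rho_{ij}\,a_{ij}\;\le\;n\;,
\qquad|\dot a_{ij}|\;\le\;2n\;.
\end{equation}
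We often use that $\rho e^{-\rho^2/2}$ decreases on $[1,\infty)$.

\begin{lemma}
\label{l1}
Let $A\subset[n]$, $w\in\bb S^{d-1}$ and $\kappa$, $D>0$. Suppose that
$\<x_i,w\>\ge\kappa$ and $|P_{x_i}w|\le D$ for all $i\in A$. Then
\[
\frac1{2n^2}\sum_{i,j\in A}a_{ij}\,r_{ij}^2\;\le\;\frac D\kappa\,
\Big\{\Phi+\max_{i\in A,\,j\notin A}a_{ij}\,r_{ij}\Big\}\;,
\]
where the maximum is $0$ if $A=[n]$.
\end{lemma}

\begin{proof}
Let $h_i=\<x_i,w\>$. As $F(x_i)$ is orthogonal to $x_i$,
\[
\frac{D\,\Phi}\kappa\;\ge\;\frac1n\sum_{i\in A}\frac{\<F(x_i),w\>}{h_i}
\;=\;\frac1{n^2}\sum_{i\in A}\sum_{j=1}^n a_{ij}\,
\frac{\<P_{x_i}x_j,w\>}{h_i}\;\cdot
\]
For $j\notin A$ the last fraction is at most $Dr_{ij}/\kappa$ in
absolute value. For $j\in A$ write it as $h_j/h_i-\<x_i,x_j\>$, and
add the terms $(i,j)$ and $(j,i)$. The result follows from
$h_j/h_i+h_i/h_j\ge2$ and $2-2\<x_i,x_j\>=r_{ij}^2$.
\end{proof}

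We apply the lemma in two ways. First, $\kappa$-caps are invariant
\cite[Lemma 6.4]{glpr}. Indeed, if $h_i>0$ is the smallest of the
$h_j$, then $\<P_{x_i}x_j,w\>=h_j-\<x_i,x_j\>h_i\ge0$ for all $j$, so
that $\dot h_i\ge0$. For a trajectory which starts in a $\kappa$-cap,
the choice $A=[n]$, $D=1$ gives at all times
\begin{equation}
\label{glob}
V\;:=\;\frac1{n^2}\sum_{i,j=1}^n a_{ij}\,r_{ij}^2\;\le\;\frac{2\,\Phi}\kappa\;\cdot
\end{equation}

Second, for any configuration, any $i\ne j$, and any $L$ such that
$\max\{1,\rho_{ij}\}\le L\le\sqrt\beta/n$,
\begin{equation}
\label{loc}
a_{ij}\,\rho_{ij}^2\;\le\;2n^3L\,\big\{\sqrt\beta\,\Phi+L\,e^{-L^2/2}\big\}\;.
\end{equation}
To see this, join two indices $p$, $q$ when $\rho_{pq}\le L$, and let
$A$ be the connected component of $i$. It contains $j$, and its
diameter is at most $D=nL/\sqrt\beta\le1$. Lemma \ref{l1} applies with
$w=x_i$ and $\kappa=1/2$.

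\begin{corollary}
\label{c2}
Let $0<\eta\le1/4$ and $\beta\ge12\,n^2\log(n/\eta)$. Whenever the
configuration is not $\eta$-clustered,
\[
\dot E\;\ge\;g(\eta)\;:=\;\frac{\eta^2}{96\,n^6\log(n/\eta)}\;\cdot
\]
In particular, the set of such times has measure at most $1/g(\eta)$.
\end{corollary}

\begin{proof}
Some $a_{ij}$ belongs to $(\eta,1-\eta)$, and then
$a_{ij}\rho_{ij}^2=2a_{ij}\log(1/a_{ij})\ge2a_{ij}(1-a_{ij})\ge\eta$.
Take $L^2=12\log(n/\eta)$ in \eqref{loc}. Since
$L^2e^{-L^2/2}\le2e^{-L^2/4}=2\eta^3/n^3\le\eta/(4n^3)$, we obtain
$\sqrt\beta\,\Phi\ge\eta/(4n^3L)$. Conclude with \eqref{diss}.
\end{proof}

Fix $\omega>0$. A time $t\ge0$ is called \emph{$\omega$-quiet} if
\[
E(t')-E(t)\;\le\;\omega\,(t'-t)\qquad\text{for all }t'>t\;.
\]
At such a time $\dot E(t)\le\omega$. The next statement is an instance
of Riesz's rising sun lemma \cite{ri}.

\begin{lemma}
\label{l2}
The set of $\omega$-quiet times is closed, and its complement in
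$\bb R_+$ has measure at most $1/\omega$.
\end{lemma}

\begin{proof}
Let $h(t)=E(t)-\omega t$ and $H(t)=\max_{t'\ge t}h(t')$. The quiet
times form the closed, unbounded set $\{H=h\}$, and $H$ is locally
constant on its complement. If $t<t'$ are the endpoints of a component
of the complement, then $h(t)\le H(t)=H(t')=h(t')$, that is,
$\omega(t'-t)\le E(t')-E(t)$. Sum over the components.
\end{proof}

\section{The distance between two tokens}
\label{sec4}

All tokens are transported by the same vector field $F/N$. We exploit
this fact to bound $\dot\theta_{ij}$ by a multiple of $\theta_{ij}$,
with no additive error. Two tokens which coincide at some time
coincide at all times, so that we may assume $\theta_{ij}>0$. Let
\[
U(x)\;=\;\frac\beta n\sum_{k=1}^n a(x,x_k)\,|x-x_k|^2\;.
\]

\begin{lemma}
\label{l3}
If $0<\theta_{ij}<\pi$, then
\[
\frac d{dt}\log\theta_{ij}\;\le\;\max_x\frac{2U(x)-Z(x)}{N(x)}\;,
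\]
where $x$ runs over the shortest arc from $x_i$ to $x_j$.
\end{lemma}

\begin{proof}
Parametrize the arc at unit speed by $\gamma:[0,\theta_{ij}]\to\bb
S^{d-1}$, and let $\zeta=Z\circ\gamma$. The spherical gradient of $Z$
is $\beta F$. Hence $\dot\theta_{ij}=\psi(\theta_{ij})-\psi(0)$, where
$\psi=\zeta'/(\beta\zeta)$ for (SA) and $\psi=\zeta'/\beta$ for (USA).
In both cases $\psi'\le\zeta''/(\beta N(\gamma))$. As
$\gamma''=-\gamma$,
\[
\frac{\zeta''}\beta\;=\;\frac1n\sum_{k=1}^n a(\gamma,x_k)\,
\big\{\beta\<\gamma',x_k\>^2-\<\gamma,x_k\>\big\}\;.
\]
Since $|\<\gamma',x_k\>|\le|\gamma-x_k|$,
$\<\gamma,x_k\>=1-|\gamma-x_k|^2/2$ and $\beta\ge1$, this is at most
$2U(\gamma)-Z(\gamma)$.
\end{proof}

From now on, $\eta_0=1/(64n^2)$.

\begin{lemma}
\label{l4}
Let $0<\eta\le\eta_0$, and suppose that $1-\eta\le a_{ij}<1$. Then
$(d/dt)\log\theta_{ij}\le2n$. If moreover the configuration is
$\eta$-clustered, then $(d/dt)\log\theta_{ij}\le-1/n$.
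\end{lemma}

\begin{proof}
Fix $x$ on the arc, and let $\rho_k=\sqrt\beta\,|x-x_k|$. Then
\[
2U(x)-Z(x)\;=\;\frac1n\sum_{k=1}^n\chi(\rho_k)\;,\qquad
\chi(\rho)\;=\;(2\rho^2-1)\,e^{-\rho^2/2}\;.
\]
The first claim follows from $\chi\le2$ and
$N(x)\ge Z(x)\ge2(1-\eta)/n\ge1/n$.

Suppose that the configuration is $\eta$-clustered. Two indices in one
block satisfy $\rho_{pq}\le2\sqrt\eta$, and $\eta\le1/256$. If $k$ is
in the block of $i$, then $\rho_k\le4\sqrt\eta\le1/4$ and
$\chi(\rho_k)\le-3/4$. There are at least two such indices. For the
other ones, $\rho_k\ge\sqrt{2\log(1/\eta)}-2\sqrt\eta$, which implies
$\rho_k^2\ge2\log(1/\eta)-1$ and
$\chi(\rho_k)\le3e^{-\rho_k^2/4}\le4\sqrt\eta$. Thus
$\sum_k\chi(\rho_k)\le-3/2+4n\sqrt\eta\le-1$. As $N\le1$, the second
claim follows.
\end{proof}

\begin{corollary}
\label{c3}
There exist $C$ and $\beta_1$, depending only on $n$, such that for
$\beta\ge\beta_1$,
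\[
\theta_{ij}(t)\le1/\beta\quad\text{implies}\quad
\theta_{ij}(t')\;\le\;C\,\theta_{ij}(t)\,e^{-(t'-t)/n}
\quad\text{for all }t'\ge t\;.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{l4} and Corollary \ref{c2}, the bound holds with
$C=\exp\{3n/g(\eta_0)\}$ as long as $a_{ij}\ge1-\eta_0$. It yields
$a_{ij}\ge\exp\{-C^2/(2\beta)\}>1-\eta_0$ for large $\beta$, so that
this condition never fails.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $M=n/\varepsilon$, $\eta=M^{-8}$ and $\omega=g(\eta)/(4n^2)$. Then
$\eta\le\eta_0$ and $\log(n/\eta)\le9\log M$, so that Corollary
\ref{c2} applies to $\eta$, and also to $\varepsilon/2$. In this
section, quiet means $\omega$-quiet.

\smallskip\noindent{\bf 1. The quiet times.} By Lemma \ref{l2}, the
times which are not quiet have measure at most
\[
1/\omega\;\le\;3456\,n^8M^{16}\log M\;\le\;M^{25}\;,
\]
because $M\ge8n$. At a quiet time $t$ we have $\dot E(t)<g(\eta)$.
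Hence the configuration is $\eta$-clustered along some partition
$\mc P(t)$.

\smallskip\noindent{\bf 2. Clusters do not split.}

\begin{asser}
If $t$ is quiet and $a_{ij}(t)\ge1-\eta$, then $a_{ij}(t')\ge1-\eta$
for all $t'>t$.
\end{asser}

\begin{proof}
We may assume that $\theta_{ij}>0$. By Lemma \ref{l4},
$\dot\theta_{ij}(t)<0$. If the claim fails, there is therefore a first
time $t'>t$ at which $a_{ij}=1-\eta$. By Corollary \ref{c2}, the
fraction of $[t,t']$ during which the configuration is not
$\eta$-clustered is at most $\omega/g(\eta)=1/(4n^2)$. By Lemma
\ref{l4},
\[
\log\frac{\theta_{ij}(t')}{\theta_{ij}(t)}\;\le\;(t'-t)\,
\Big\{\frac{2n}{4n^2}-\frac1n\Big(1-\frac1{4n^2}\Big)\Big\}\;<\;0\;.
\]
Hence $a_{ij}(t')>a_{ij}(t)\ge1-\eta$, a contradiction.
\end{proof}

Thus $\mc P(t)$ becomes coarser as $t$ increases through the quiet
times. Denote its values by $\mc P_0\prec\dots\prec\mc P_k$, so that
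$k\le n-1$. Let $I_\ell$ be the convex hull of the quiet times at
which $\mc P(t)=\mc P_\ell$. These intervals are ordered and cover all
quiet times. This proves (a).

\smallskip\noindent{\bf 3. Between quiet times.} Since $E$ is
monotone, $|E-e(\mc P_\ell)|\le\eta$ on all of $I_\ell$. Suppose that
(b) fails at some point of $I_\ell$. Then, within $I_\ell$, some
$a_{ij}$ crosses one of the intervals $(\varepsilon/2,\varepsilon)$,
$(1-\varepsilon,1-\varepsilon/2)$. By \eqref{speed} this takes a time
at least $\varepsilon/(4n)$, during which the configuration is not
$(\varepsilon/2)$-clustered. As $\log(2M)\le M$, the energy increases
on $I_\ell$ by at least
\[
\frac\varepsilon{4n}\,g(\varepsilon/2)\;\ge\;
\frac{\varepsilon^4}{1536\,n^8}\;>\;\frac{2\,\varepsilon^8}{n^8}\;=\;2\eta\;.
\]
This contradiction proves (b). \qed

\begin{proof}[Proof of Corollary \ref{c1}]
Apply the theorem with $\varepsilon=1/\log\beta$, and discard the
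intervals reduced to a point. The last interval is unbounded. Along a
subsequence, the chain of partitions does not depend on $\beta$. Take
for $\tau_\beta$ any increasing homeomorphism which maps
$[\ell+\varepsilon,\ell+1-\varepsilon]$ into $I_\ell$ for $\ell<k$,
and $[k+\varepsilon,\infty)$ into $I_k$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

In this section distances are geodesic and $\beta$ is large. The
positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend
only on the initial configuration and may change from line to line.

\smallskip\noindent{\bf 1. Almost every configuration is regular.}
Regularity is an open condition, since each step of the algorithm is
continuous and is subject to strict inequalities.

Let the $x_i(0)$ be independent and uniform. To a binary tree whose
set of leaves is $J\subset[n]$, associate the center obtained by
performing the mergers prescribed by the tree, whether or not they
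involve closest pairs. This center depends only on
$(x_i(0))_{i\in J}$, and its construction commutes with the orthogonal
group. Two independent uniform points are almost surely neither equal
nor antipodal. Hence, by induction on $|J|$, the center is almost
surely well defined and is uniformly distributed.

For a fixed forest, the centers of the trees are thus independent and
uniform. Almost surely their mutual distances are distinct and belong
to $(0,\pi)$. As there are finitely many forests, the configuration is
almost surely regular.

\smallskip\noindent{\bf 2. The induction.} Fix a regular configuration
and let $z=\beta^{-1/2}$. We construct times $0=t_0<\dots<t_{n-1}$
such that, for all $J\in\mc P_\ell$ and $i$, $j\in J$,
\begin{equation}
\label{ind}
x_i(t_\ell)\;=\;y_J(z)+O(\beta^{-3/2})\;,\qquad
\sup_{t\ge t_\ell}\theta_{ij}(t)\;=\;O(e^{-5\beta})\;.
\end{equation}
This is clear for $\ell=0$. Assume it for $\ell-1$. Let $A$, $B$ be
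the blocks merged at step $\ell$, and let $m$, $m'$, $u$, $\hat u$,
$f$, $R$, $\lambda$, $\sigma$ refer to this pair. Note that
$1/n\le u,\hat u\le n$.

Choose a token $x_J$ in each block $J$ of $\mc P_{\ell-1}$. Denote by
$\theta$ the distance between $x_A$ and $x_B$, and let
\[
a\;=\;e^{-\beta(1-\cos\theta)}\;,\qquad v\;=\;a\sin\theta\;,\qquad
\theta_0\;=\;\theta(t_{\ell-1})\;=\;\vartheta_\ell(z)+O(\beta^{-3/2})\;.
\]
By regularity there is $\gamma>0$, independent of $\beta$, such that
$2\gamma\le\theta_0\le\pi-2\gamma$ and all other distances between
chosen tokens are at least $\theta_0+2\gamma$ at time $t_{\ell-1}$.
Let $[t_{\ell-1},t'_\ell)$ be the maximal interval on which
$\beta^{-2}<\theta<\pi-\gamma$ and these other distances exceed
$\theta+\gamma$.

\smallskip\noindent{\bf 3. The motion of the closest pair.} Let
$\xi_A$ be the unit tangent vector at $x_A$ which points to $x_B$, and
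define $\xi_B$ symmetrically. The next assertion is a quantitative
form of the pairing described in \cite{gkpr, bpa}, valid down to the
distance $\beta^{-2}$.

\begin{asser}
\label{a2}
On $[t_{\ell-1},t'_\ell)$,
\[
\frac{\dot x_i}v\;=\;O(e^{-c\beta})\;+\;
\begin{cases}
u(a)\,\xi_A & \text{if }i\in A\;,\\
\hat u(a)\,\xi_B & \text{if }i\in B\;,\\
0 & \text{otherwise}\;.
\end{cases}
\]
Moreover, $t'_\ell<\infty$ and $\theta(t'_\ell)=\beta^{-2}$.
\end{asser}

\begin{proof}
On this interval $v\ge c\beta^{-2}a\ge c\beta^{-2}e^{-2\beta}$. By
\eqref{ind}, replacing every token by the chosen token of its block
changes $F(x_i)$ and $N(x_i)$ by $O(\beta e^{-5\beta})=v\,O(e^{-\beta})$.
If $\theta+\gamma\le\theta'\le\pi$, then
$\cos\theta-\cos\theta'\ge1-\cos\gamma$. Hence the weight between two
chosen tokens other than the pair $\{x_A,x_B\}$ is
$a\,O(e^{-c\beta})=v\,O(e^{-c\beta})$. Since
$P_{x_A}x_B=\xi_A\sin\theta$, for $i\in A$,
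\[
nF(x_i)\;=\;v\,\{m'\xi_A+O(e^{-c\beta})\}\;,\qquad
nZ(x_i)\;=\;m+m'a+O(e^{-c\beta})\;.
\]
In view of \eqref{uu} this gives the first case. The other two are
obtained in the same way. It follows that
\begin{equation}
\label{ode}
\dot\theta\;=\;-\,v\,\big\{u(a)+\hat u(a)+O(e^{-c\beta})\big\}\;<\;0\;.
\end{equation}
Any other pair of blocks contains at most one of $A$, $B$. Its
distance thus decreases at speed at most
$v\{\max(u,\hat u)+O(e^{-c\beta})\}<|\dot\theta|$, and stays above
$\theta+2\gamma$. The interval can therefore end only at
$\theta=\beta^{-2}$. It does end, because $v$ is bounded below on it.
\end{proof}

\smallskip\noindent{\bf 4. The meeting point.} By Assertion \ref{a2}
and \eqref{ode}, during $[t_{\ell-1},t'_\ell]$ the tokens $x_A$ and
$x_B$ travel paths of lengths $\Lambda+O(e^{-c\beta})$ and
$\theta_0-\beta^{-2}-\Lambda+O(e^{-c\beta})$, where
\[
\Lambda\;=\;\int_{\beta^{-2}}^{\theta_0}f\big(e^{-\beta(1-\cos\theta)}\big)\,d\theta\;.
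\]
Tokens outside $A\cup B$ travel $O(e^{-c\beta})$. The function $f$ is
Lipschitz on $[0,1]$, and
$|e^{-\beta(1-\cos\theta)}-e^{-\beta\theta^2/2}|\le
C\beta\theta^4e^{-c\beta\theta^2}$ on $[0,\pi]$. Subtracting $f(0)$
from the integrand and setting $\rho=\sqrt\beta\,\theta$, we find
\begin{equation}
\label{len}
\Lambda\;=\;\lambda\,\theta_0+\sigma z+O(\beta^{-3/2})\;.
\end{equation}

Let $y=x_A(t_{\ell-1})$, $y'=x_B(t_{\ell-1})$ and $x=x_A(t'_\ell)$.
For some $\delta=O(e^{-c\beta})$, the point $x$ is within
$\Lambda+\delta$ of $y$ and within $\theta_0-\Lambda+\delta$ of $y'$.
The point of the arc from $y$ to $y'$ at distance $\Lambda$ from $y$
is
\[
p\;=\;\frac{y\,\sin(\theta_0-\Lambda)+y'\sin\Lambda}{\sin\theta_0}\;\cdot
\]
From $\<x,y\>\ge\cos\Lambda-\delta$ and
$\<x,y'\>\ge\cos(\theta_0-\Lambda)-\delta$ we get
$\<x,p\>\ge1-2\delta/\sin\theta_0$. Thus $x=p+O(e^{-c\beta})$. By
\eqref{len} and the induction hypothesis,
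$p=y_{A\cup B}(z)+O(\beta^{-3/2})$. The first estimate in \eqref{ind}
therefore holds at time $t'_\ell$.

\smallskip\noindent{\bf 5. The end of the collision.} Let
$t_\ell=t'_\ell+5n\beta$. At time $t'_\ell$ every block of
$\mc P_\ell$ has diameter $O(\beta^{-2})$. By Corollary \ref{c3}, its
diameter at time $t\ge t'_\ell$ is at most
$C\beta^{-2}e^{-(t-t'_\ell)/n}$. This gives the second estimate in
\eqref{ind}. As long as distinct blocks of $\mc P_\ell$ are at
distance at least $\gamma/2$, by \eqref{speed},
\begin{equation}
\label{slow}
|\dot x_i(t)|\;\le\;C\beta^{-2}e^{-(t-t'_\ell)/n}+Ce^{-c\beta}\;.
\end{equation}
The integral of the right-hand side over $[t'_\ell,t_\ell]$ is
$O(\beta^{-2})$. Hence the blocks do stay apart on this interval, and
each token travels $O(\beta^{-2})$. This completes the induction.

\smallskip\noindent{\bf 6. The merging times.} By \eqref{ode},
\[
t'_\ell-t_{\ell-1}\;=\;\{1+O(e^{-c\beta})\}\int_{\beta^{-2}}^{\theta_0}
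\frac{e^{\beta(1-\cos\theta)}}{\{u(a)+\hat u(a)\}\,\sin\theta}\,d\theta\;.
\]
The range $\theta\le\theta_0/2$ contributes
$O(e^{\beta(1-\cos(\theta_0/2))}\log\beta)$. In the remaining range
$u(a)+\hat u(a)=R+O(e^{-c\beta})$. Taking $1-\cos\theta$ as the
variable and integrating by parts, we obtain
\begin{equation}
\label{lap}
t'_\ell-t_{\ell-1}\;=\;\{1+O(\beta^{-1})\}\,
\frac{e^{\beta(1-\cos\theta_0)}}{R\,\beta\,\sin^2\theta_0}\;\cdot
\end{equation}
By \eqref{taylor},
$\beta(1-\cos\theta_0)=\Delta_\ell\beta+b_\ell\sqrt\beta+b'_\ell+O(\beta^{-1/2})$,
and $\sin\theta_0=\sin\vartheta_\ell+O(\beta^{-1/2})$.

On $[t_{\ell-1},t'_\ell]$, the estimates on the weights made in the
proof of Assertion \ref{a2} give
\begin{equation}
\label{en}
E\;=\;e(\mc P_{\ell-1})+a\,\{e(\mc P_\ell)-e(\mc P_{\ell-1})\}+O(e^{-c\beta})\;.
\end{equation}
As $E$ is monotone, $T_\ell$ belongs to this interval and
$a(T_\ell)\to1/2$. In particular, $\theta(T_\ell)=O(\beta^{-1/2})$. By
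\eqref{ode}, $\dot\theta\le-c\,\theta$ on $[T_\ell,t'_\ell]$, so that
$t'_\ell-T_\ell=O(\log\beta)$ and $t_\ell-T_\ell=O(\beta)$. Hence
$T_\ell-T_{\ell-1}=t'_\ell-t_{\ell-1}+O(\beta)$, and (c) follows from
\eqref{lap}.

Between $T_\ell$ and $t_\ell$ each token travels $O(\beta^{-1/2})$.
Together with \eqref{ind}, this proves the first claim in (b). For
$\ell=n-1$ there is only one block, and \eqref{slow} holds for all
$t\ge t'_{n-1}$ without its last term. The tokens thus converge, and
Step 5 shows that they have the same limit. This proves the second
claim.

\smallskip\noindent{\bf 7. The staircase.} By \eqref{lap},
$e^{-3\beta}t_{n-1}\to0$. On $[t_{\ell-1},t'_\ell]$,
\begin{equation}
\label{arc}
\sum_{i=1}^n|\dot x_i|\;=\;\big\{mf(a)+m'(1-f(a))+O(e^{-c\beta})\big\}\,|\dot\theta|\;.
\end{equation}
By \eqref{len} and Step 5, $s_\beta(t'_\ell)$ and $s_\beta(t_\ell)$
both converge to $S_\ell$.

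Fix $\delta>0$. Let $s\in[S_{\ell-1}+\delta,S_\ell-\delta]$, or
$s\in[0,S_1-\delta]$ if $\ell=1$. For large $\beta$, uniformly in such
$s$, the time $\tau_\beta(s)$ belongs to $[t_{\ell-1},t'_\ell]$, and
\eqref{arc} shows that $\theta(\tau_\beta(s))\ge\delta/(2n)$. By
\eqref{en}, $E(\tau_\beta(s))\to e(\mc P_{\ell-1})$ uniformly. Finally,
if $s\ge S_{n-1}+\delta$, then
$1\ge E(\tau_\beta(s))\ge E(t_{n-1})\to1$. This proves (a). \qed

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $c$ and $C$ depend only on $n$ and $\kappa$, and $\alpha_0$ is
taken small in terms of them. Note that $\beta$ is then large, since
$\alpha\ge e^{-2\beta}$. Let $\rho(t)$ be the smallest $\rho_{ij}(t)$
with $i$, $j$ in different blocks of $\mc P$, and let
$W=e^{-\rho^2/2}$. Let $T'$ be the first time at which $W=\eta_0$.

By Lemma \ref{l4}, on $[0,T']$ the configuration remains
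$\eta_0$-clustered along $\mc P$, and
$\rho_{ij}\le C\sqrt\alpha\,e^{-t/n}$ inside each block. Write
$H=E-e(\mc P)$. By \eqref{speed}, on $[0,T']$,
\begin{equation}
\label{two}
|\dot\rho|\;\le\;C\sqrt\alpha\,e^{-t/n}+C\rho\,W\quad\text{a.e.}\;,\qquad
\frac{2W}{n^2}-C\alpha\,e^{-2t/n}\;\le\;H\;\le\;W\;.
\end{equation}

\smallskip\noindent{\bf 1. The lower bound.} Let
$\rho_0=\rho(0)=\sqrt{2\log(1/\alpha)}$. As long as
$|\rho-\rho_0|\le1/\rho_0$, we have $e^{-2}\alpha\le W\le e^2\alpha$,
and so $|\rho(t)-\rho_0|\le C\sqrt\alpha+C\rho_0\,\alpha\,t$. These
bounds therefore hold up to a time $t_1=c/(\alpha\rho_0^2)$. In
particular $t_1<T'$, and $t_1<T$ because $H\le W<n^{-2}$ on $[0,t_1]$.
Since $t_1$ is large, \eqref{two} also gives $H(t_1)\ge c\alpha$.

\smallskip\noindent{\bf 2. The upper bound.} We claim that
$\sqrt\beta\,\Phi\ge c\rho W$ on $[0,T']$. If $2n\rho\le\sqrt\beta$,
apply \eqref{loc} to a pair which attains $\rho$, with $L=2\rho$:
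\[
\sqrt\beta\,\Phi\;\ge\;\frac{\rho W}{4n^3}-2\rho W^4\;\ge\;\frac{\rho W}{8n^3}\;\cdot
\]
Otherwise, by \eqref{glob},
$\sqrt\beta\,\Phi\ge\kappa\rho^2W/(n^2\sqrt\beta)\ge\kappa\rho W/(2n^3)$.
This proves the claim.

The function $w^2\log(1/w)$ increases on $(0,\eta_0]$, and
$c\alpha\le H\le W\le\eta_0$ on $[t_1,T']$. By \eqref{diss},
$\dot H\ge cH^2\log(1/H)$ on this interval. This is an acceleration
inequality of the kind discussed in \cite[Section 3]{gkpr}. It yields
\[
T'-t_1\;\le\;C\int_{c\alpha}^{\eta_0}\frac{dw}{w^2\log(1/w)}
\;\le\;\frac C{\alpha\log(1/\alpha)}\;\cdot
\]

By \eqref{two}, $H(T')\ge\eta_0/n^2$. Let $\eta=\eta_0/(2n^2)$. By
Corollary \ref{c2}, at some time $t\in[T',T'+C]$ the configuration is
$\eta$-clustered along a partition $\mc P'$, and
$e(\mc P')\ge E(t)-\eta>e(\mc P)$. The integers $n^2e(\mc P)$ and
$n^2e(\mc P')$ both have the parity of $n$. Hence
$E(t)\ge e(\mc P)+2n^{-2}-\eta$, and $T\le T'+C$.
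\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\delta=e^{-s\beta/16}$, $r_0=\sqrt s/2$ and $\omega=\delta^{16}$.
Quiet now refers to this value of $\omega$, and $\beta$ is large in
terms of $d$, $\kappa$ and $s$ only. By \eqref{diss} and \eqref{glob},
$V^2\le\dot E$. Thus, for a quiet time $t$ and $t'>t$, by Schwarz
inequality,
\begin{equation}
\label{qv}
V(t)\;\le\;\delta^8\;,\qquad\int_t^{t'}V\;\le\;\delta^8\,(t'-t)\;.
\end{equation}

\smallskip\noindent{\bf 1. Heavy clusters do not split.} Let $t$ be
quiet, and let $A$ be a set of at least $\delta n$ tokens whose
diameter at time $t$ is at most $5\delta$. We claim that
$r_{ij}(t')\le r_{ij}(t)$ for all $i$, $j\in A$ and $t'>t$.

Consider a time at which the diameter of $A$ is at most $1/\beta$, and
a point $x$ on the arc between two tokens of $A$. For $p\in A$ we have
$|x-x_p|\le2/\beta$. Hence $Z(x)\ge\delta/2$, and for every $k$,
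\[
a(x,x_k)\;\le\;e^2a_{pk}\;,\qquad|x-x_k|^2\;\le\;8\beta^{-2}+2r_{pk}^2\;.
\]
Averaging over $p\in A$, we get
$U(x)\le8Z(x)/\beta+2e^2\beta V/\delta$. By Lemma \ref{l3}, and since
$Z\le N\le1$,
\[
\frac d{dt}\log\theta_{ij}\;\le\;-\frac\delta4+\frac{60\,\beta\,V}{\delta^2}
\]
for all $i$, $j\in A$ with $\theta_{ij}>0$. By \eqref{qv}, the
integral of the right-hand side over $[t,t']$ is at most
$(60\beta\delta^6-\delta/4)(t'-t)\le0$. As $5\delta<1/\beta$, the
diameter never reaches $1/\beta$, and the claim follows.

\smallskip\noindent{\bf 2. The groups.} If $\delta\le r_{ij}\le r_0$,
then $a_{ij}r_{ij}^2\ge\delta^4$. By \eqref{qv}, at a quiet time
\begin{equation}
\label{few}
\#\{(i,j):\delta\le r_{ij}\le r_0\}\;\le\;\delta^4n^2\;.
\end{equation}
Divide the sphere into $K$ cells of diameter at most $r_0$, and
consider the first quiet time. By \eqref{few}, each cell which contains
at least $2\delta n$ tokens contains one from which at most $\delta n$
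tokens of the cell are at distance $\delta$ or more. Choose such a
token, and call \emph{group} the set of tokens of the cell at distance
less than $\delta$ from it.

There are at most $K$ groups, each with at least $\delta n$ tokens.
Their union $G$ misses at most $2K\delta n$ tokens. By Step 1, each
group has diameter at most $2\delta$ at all later times.

\smallskip\noindent{\bf 3. The partitions.} Let $t$ be quiet. Two
groups form at least $\delta^2n^2$ pairs. By \eqref{few}, either their
union has diameter at most $5\delta$, or they are at distance at least
$r_0-4\delta$. Since $10\delta<r_0-4\delta$, the first alternative is
an equivalence relation between groups. It defines a partition
$\mc P(t)$ of $G$ into at most $K$ blocks. By Step 1 these blocks keep
a diameter at most $5\delta$ after time $t$. Therefore $\mc P(t)$
becomes coarser as $t$ increases through the quiet times.

At time $t$, $1-a_{ij}\le13\beta\delta^2$ inside a block, and
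$a_{ij}\le e^{-\beta(r_0-4\delta)^2/2}\le2\delta^2$ between two blocks.
Pairs with an index outside $G$ contribute at most $4K\delta$ to the
energy. Thus $|E(t)-e(\mc P(t))|\le5K\delta\le\varepsilon$.

Denote the values of $\mc P(t)$ by $\mc P_0\prec\dots\prec\mc P_k$,
and let $I_\ell$ be the convex hull of the quiet times at which
$\mc P(t)=\mc P_\ell$. Claim (a) follows from Lemma \ref{l2}. Claim
(b) follows from the previous estimates and the monotonicity of $E$.
\end{proof}

\end{document}
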